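# Size and Correlation of Quantum Mechanical Data Sets for Learning the Structure and Diffusion of Liquids

Claude

*Autonomous unpublished manuscript*

## Abstract

Machine learning force fields extend *ab initio* accuracy to long simulations, at the price of an expensive set of reference calculations. For liquid water, it has been observed that the diffusion coefficient needs more reference data than the structure does, and uncorrelated snapshots have been recommended for training. In this work we determine how the required data grow with the target accuracy, over all fitting methods. We consider Langevin dynamics with $d$ coordinates, potentials with $s$ bounded derivatives, and $n$ snapshots labelled with energies and forces. With uncorrelated snapshots, the optimal worst-case error of a structural average is of order $n^{-1/2-s/d}$. We prove that the error of the diffusion coefficient cannot decrease faster than $n^{-(4s-2)/d}$, and we give a nearly matching upper bound. The gap is caused by the sampling. A protocol that adds small groups of correlated snapshots obtains the diffusion coefficient at the same rate as the structure, and no protocol has a better rate.

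## 1. Introduction

Molecular dynamics (MD) gives access to both the structure and the transport properties of a liquid, provided that the forces are accurate. Density functional theory (DFT) supplies such forces, but it is too costly for the trajectory lengths that transport coefficients require. Neural network force fields (NNFF) and related models move this cost to the preparation of a training set. It is then important to know how large this set must be and how it should be chosen.

For water, Gomes-Filho, Torres, Reily Rocha and Pedroza [1] trained NNFF on 1620 to 16200 snapshots of 64 molecules. They concluded that structural properties depend less on the amount of data than the diffusion coefficient does. They also found that uncorrelated, broadly distributed snapshots give a better model than consecutive frames of one short trajectory. Other studies have examined learning curves and data-set effects for water [2,3], and have shown that force errors predict simulation quality poorly [4]. Selection methods now include determinantal processes, leverage scores and information matching [5–7].

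Rigorous results are fewer. Zhang, Harlim and Li [8] bounded errors in invariant statistics by the error of a learned drift. Torabi et al. [9] proved finite-sample recovery guarantees for linear potentials. Ananth and Yue [10] constructed models with very small test errors and incorrect sampling, by modifying the potential in rarely visited regions. Kang et al. [11] predicted the leading response of energy and structure to force corrections. These works do not determine the number of reference calculations that a transport coefficient requires.

In this work we bound this number from both sides. We prove that, for uncorrelated data, the difference between structure and diffusion reported in Ref. [1] has a counterpart that no fitting method can remove. We then improve on the sampling prescription, with a protocol that closes the gap and has the optimal rate. The rate for structural averages is essentially classical [12–14] and serves as the benchmark. To our knowledge, the results for diffusion are new. All results are analytical, and the proofs are given in the Supporting Information (SI).

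## 2. Methods

### 2.1 Model details

We consider $N$ atoms in a periodic cell, with $d=3N$ mass-weighted coordinates $q$, momenta $p$ and $k_BT=1$. The volume element $dq$ is normalized to total mass one. For a smooth potential $U$ and friction $\gamma>0$, the state $z=(q,p)$ follows

$$dq=p\,dt,\qquad dp=-\nabla U\,dt-\gamma p\,dt+\sqrt{2\gamma}\,dW .$$

The generator is $L_U=p\cdot\nabla_q-\nabla U\cdot\nabla_p+\gamma(\Delta_p-p\cdot\nabla_p)$, and canonical averages are written $\langle\cdot\rangle_U$.

A *structural property* is an average $\langle A\rangle_U$, where $A(q)$ is bounded and not almost everywhere constant. One bin of a radial distribution function is an example. The *self-diffusion coefficient* is, up to a mass factor,

$$D(U)=\int_0^\infty\langle (e\cdot p_0)(e\cdot p_t)\rangle_U\,dt ,$$

where the unit vector $e$ selects one Cartesian coordinate of a tagged atom.

#### 2.1.1 Training process

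Fix any smooth baseline potential $U_0$, an integer $s\ge2$ and any $B>0$. The unknown reference potential belongs to

$$\mathcal U=\{U\text{ smooth}:\ \|U-U_0\|_{C^s}\le B\}.$$

The case $s=2$ corresponds to bounded force constants.

A *protocol* chooses $n$ snapshots in sequence and receives the exact values of $U$ and $\nabla U$ at each. Every choice may be random and may depend on the whole earlier record. The protocol then returns an estimate, computed in any way. Only reference calculations count toward its cost.

We call a protocol *uncorrelated* if each snapshot, conditionally on the earlier record, has a probability density at most $\kappa$, for a fixed $\kappa\ge1$. This includes independent snapshots from classical force fields at several temperatures. It also includes active learning that selects the best of $P$ fresh candidates at each step, which multiplies $\kappa$ by at most $P$.

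For a property $X$, the best attainable error is

$$\mathcal E_n(X)=\inf_{\text{protocols}}\ \sup_{U\in\mathcal U}\ \mathbb E\,|\hat X-X(U)| .$$

We write $\mathcal E_n^{\rm unc}(X)$ when the infimum is restricted to uncorrelated protocols. Positive constants $c,C$ may depend on the cell, $N,\gamma,s,U_0,B$ and $A$, but not on $n$, $\kappa$ or $U$. The symbol $\asymp$ means equality up to such constants.

#### 2.1.2 Molecular dynamics with a fitted force field

Let $V$ be a smooth fitted potential, which we call the *pilot*. Its energy and force residuals are $u=U-V$ and $f=-\nabla u$. With $P_t=e^{tL_V}$, define

$$RF=\int_0^\infty(P_tF-\langle F\rangle_V)\,dt,\qquad T=\nabla_pR,\qquad \phi=R(e\cdot p),\qquad a=\nabla_p\phi .$$

The vector $a(z)$ is the response of the tagged atom's eventual mean displacement to an impulse at $z$. Let $F^\flat(q,p)=F(q,-p)$, and let $\mathbb E_p$ be the Maxwell average. We set

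$$\mathbf j=\mathbb E_p[\phi\,a^\flat],\qquad b_V(q)=\mathbb E_p[e\cdot a]+\nabla\cdot\mathbf j-\nabla V\cdot\mathbf j .$$

For vector fields $f_i(q)$, we define

$$Q_2(f_1,f_2)=\big\langle (f_1\cdot a^\flat)\,R(f_2\cdot a)\big\rangle_V .$$

The form $Q_{k+1}(f_1,\dots,f_{k+1})$ is obtained from $Q_k$ by replacing its last factor $a$ with $T(f_{k+1}\cdot a)$. The function $b_V$ and the forms $Q_k$ depend on the pilot alone.

## 3. Results and discussion

We begin with what the usual test errors say about diffusion. Let $\varepsilon_E=\langle u^2\rangle_V^{1/2}$ and $\varepsilon_F=\langle|f|^2\rangle_V^{1/2}$ be the root mean squared errors (RMSE) of the energy and the forces.

**Theorem 1.** *Let $U,V$ be smooth, with $C^2$ norms at most $B'$. There are $\varepsilon_*,C>0$, depending only on the cell, $N$, $\gamma$ and $B'$, such that $\|f\|_\infty\le\varepsilon_*$ implies*

$$D(U)=\langle b_V\rangle_U-\frac1{\langle e^{-u}\rangle_V}\sum_{k\ge2}Q_k(e^{-u}f,f,\dots,f),\tag{1}$$

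$$|D(U)-\langle b_V\rangle_U|\le C\,\varepsilon_E\,\varepsilon_F\,\log(2+\varepsilon_F/\varepsilon_E).\tag{2}$$

The diffusion coefficient is thus a structural average plus a remainder controlled by the product of the two RMSEs. The examples in SI note 3 show that this product is sharp, apart from the logarithm. The leading remainder, $Q_2$, is a time-integrated correlation of the force residual, like Kirkwood's friction coefficient [15]. It involves the residual at two configurations, and this changes the amount of data required.

**Theorem 2 (main result).** *Let $s\ge2$ and $d>6s-4$. The following hold for all sufficiently large $n$.*

*(i) For structure, uncorrelated snapshots are optimal:*

$$\mathcal E_n^{\rm unc}(\langle A\rangle)\asymp\mathcal E_n(\langle A\rangle)\asymp n^{-1/2-s/d}.$$

*(ii) For diffusion, they give a strictly slower rate:*

$$c\,(\kappa n^2)^{-(2s-1)/d}\le\mathcal E_n^{\rm unc}(D)\le C(\log n)^C\,n^{-\zeta},\qquad \zeta=\frac{4s-2}{d}\Big(1-\frac{2s}{d+4s-2}\Big).$$

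*(iii) When correlated snapshots are allowed, diffusion has the same optimal rate as structure:*

$$\mathcal E_n(D)\asymp n^{-1/2-s/d}.$$

Table 1 evaluates the exponents for a cell of the size used for training in Ref. [1]. The two exponents in (ii) then differ by less than 1%.

**Table 1.** Worst-case number of snapshots needed for accuracy $\eta\to0$, with $d=576$ and $s=2$. Constants and logarithms are omitted.

| Property | Uncorrelated snapshots | Optimal protocol |
|---|---|---|
| Structure | $\eta^{-1.99}$ | $\eta^{-1.99}$ |
| Diffusion | between $\eta^{-96}$ and $\eta^{-96.7}$ | $\eta^{-1.99}$ |

The lower bound has a simple origin. Add small random ripples to the potential, independently in cells of width $h$. Use relative frequencies $(5,5)$ in one ensemble and $(1,7)$ in another. Since $5^2+5^2=1^2+7^2$, the energy and forces at any one point have the same distribution in both ensembles. The added friction, however, depends on the sum of the frequencies, and $5+5\ne1+7$. The ensembles can be told apart only by visiting a cell twice, which is unlikely for uncorrelated snapshots when $\kappa n^2h^d\ll1$.

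The same obstruction occurs for potentials with the locality and symmetries of an NNFF.

**Theorem 3.** *Let $N_c\le N$ and $m=3N_c-6>2s-2$. Restrict $\mathcal U$ to potentials*

$$U=U_0+\sum_\alpha\theta_\alpha(q)\,v(\xi_\alpha(q)),$$

*where $\alpha$ runs over clusters of $N_c$ atoms, $\xi_\alpha$ consists of $m$ interatomic distances, and only $v$ is unknown. The fixed cutoffs $\theta_\alpha$, given in SI note 3, make the sum short-ranged and invariant under rigid motions and permutations of like atoms. Then, for all sufficiently large $n$,*

$$\mathcal E_n^{\rm unc}(D)\ge c\,(\kappa n^2)^{-(2s-1)/m}.$$

For an unknown water trimer term ($m=21$) and $s=2$, diffusion requires at least of order $\eta^{-3.5}$ uncorrelated snapshots. In the same class, $O(\eta^{-2})$ snapshots suffice for structure, and also for diffusion if they may be correlated. The lower bounds for uncorrelated data remain valid when Hessians are added to the labels.

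The protocol that attains Theorem 2(iii) has three steps.

1. Fit a pilot $V$ to at most $n/3$ snapshots that cover the configuration space.
2. Use $n/3$ independent snapshots to estimate $\langle e^{-u}\rangle_V$, $\langle b_V\rangle_U$ and the structural averages of interest by reweighting.
3. For each $k\ge2$, draw $\lfloor n/4^k\rfloor$ independent groups of $k$ snapshots, with probability proportional to the absolute value of the kernel of $Q_k$. Label them, estimate $Q_k$ by importance sampling, and insert the results in Eq. (1).

About three quarters of the groups are pairs. Their distribution is built from the two-time correlations of the pilot dynamics and includes arbitrarily short time lags.

Steps 2 and 3 apply to any pilot that satisfies the hypotheses of Theorem 1, including an NNFF. After reducing $\varepsilon_*$ if necessary, they give

$$\big(\mathbb E|\hat D-D(U)|^2\big)^{1/2}\le C\,\frac{\varepsilon_E+\|f\|_\infty^2}{\sqrt n}.\tag{3}$$

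The error therefore tends to zero even if the pilot is never improved.

These results are compatible with the failure of consecutive *ab initio* MD frames reported in Ref. [1]. One short trajectory covers little of the configuration space. Here the pilot data provide the coverage, and correlations occur only within small, mutually independent groups.

## 4. Conclusions

In this work we established how the size of a reference data set limits the structure and the diffusion coefficient of a learned model. Uncorrelated snapshots are optimal for structure and strictly suboptimal for diffusion, whatever the fitting method. Small correlated groups remove the difference and attain the optimal rate.

The results are worst-case and asymptotic, for smooth potentials and a Langevin thermostat. The constants depend on the system size, and the cost of computing with the pilot is not analysed. We therefore do not claim a specific number of frames for DFT water, which would require simulations. The small gap between the exponents in Theorem 2(ii) also remains open.

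---

# Supporting Information

## SI note 1: estimates for the pilot dynamics

Write $L=L_V$, $w=1+|p|^2$ and $\|F\|_w=\sup|F|/w$. The norm $\|\cdot\|_2$ refers to the canonical measure of $V$, whose configurational density is bounded above and below. Constants in SI notes 1 and 2 are uniform over potentials with $C^2$ norm at most $B'$.

We use three published results.

- For smooth periodic $V$, the operator $R$ preserves the class of smooth functions whose derivatives all grow at most polynomially in $p$ [16]. On this class $-LRF=-RLF=F-\langle F\rangle_V$. This justifies the integrations by parts below.
- $R$ is bounded on $L^2$, with a bound depending only on $d$, $\gamma$, the Poincaré constant of $e^{-V}$ and a bound on $\nabla^2V$ [17]. On the torus the last two are controlled by $B'$.
- Harris' theorem [18]: suppose that $Lw\le-cw+C$ and that, on each sublevel set of $w$, any two time-one transition laws have total variation distance bounded away from one. Then

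$$\|P_tF-\langle F\rangle_V\|_w\le Ce^{-ct}\|F\|_w,\tag{S1}$$

with constants depending only on those in the hypotheses.

**Lemma 1.** *Equation (S1) holds. The operators $R$ and $T$ are bounded on $L^2$, and their kernels satisfy*

$$\int(|R|+|T|)(z,dz')\,w(z')\le Cw(z).\tag{S2}$$

*The functions $\phi$, $\nabla_q\phi$, $a$, $La$ and $\nabla_pa$ are bounded by $Cw$, and $\|b_V\|_\infty\le C$.*

*Proof.* Direct calculation gives $Lw^r\le-c_rw^r+C_r$ for every $r\ge1$. Let $P^0_t$ denote the Gaussian dynamics with $V=0$. Since $\nabla V$ is bounded, the Girsanov densities between the two dynamics have bounded moments of every order on time intervals of length at most one. In particular,

$$P^0_1(z,E)\le C\,P_1(z,E)^{1/2}.$$

On a sublevel set of $w$, the laws $P_1^0(z,\cdot)$ dominate a fixed multiple of one probability measure. That measure gives mass at least $1/2$ to $E$ or to its complement. Hence $E$ or its complement has $P_1(z,\cdot)$-probability at least $c$ for all such $z$. Harris' theorem now gives (S1), and thus (S2) for $R$.

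For gradients we use the Bismut formula [19]. Given $t\le1$ and a direction $(y_0,y_0')$, let $y$ be the cubic with these initial data and $y(t)=y'(t)=0$. Shifting the path by a multiple of $(y,y')$ and applying Girsanov's theorem gives the directional derivative of $P_tF$:

$$-(2\gamma)^{-1/2}\,\mathbb E\Big[F(z_t)\int_0^t\big(y''+\gamma y'+\nabla^2V(q_r)y\big)\cdot dW_r\Big].$$

By Cauchy–Schwarz, $\|\nabla_pP_tF\|_w\le Ct^{-1/2}\|F\|_w$ and $\|\nabla P_1F\|_w\le C\|F\|_w$. For $t>1$, apply the second bound to $P_{t-1}F-\langle F\rangle_V$ and use (S1). Integration over $t$ proves (S2) for $T$.

For $F=e\cdot p$, Gronwall's inequality gives $|\nabla P_tF|\le C$ when $t\le1$. The same long-time argument then gives $|\nabla\phi|\le Cw$.

Differentiating $-L\phi=e\cdot p$ yields $La=\gamma a-e-\nabla_q\phi$. This bounds $La$, and also $\nabla_pa=-T(La)$. The $L^2$ bound for $T$ follows from

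$$\gamma\|TF\|_2^2=\langle RF\,(F-\langle F\rangle_V)\rangle_V .$$

Finally, integration by parts in $p$ gives $\nabla\cdot\mathbf j=\mathbb E_p[(2a-p\phi)\cdot(\nabla_q\phi)^\flat]$, so $b_V$ is bounded. ∎

Composing the kernels in (S2) shows that

$$Q_k(f_1,\dots,f_k)=\int f_1(q_1)\otimes\dots\otimes f_k(q_k)\cdot d\Pi_k,\qquad\|\Pi_k\|_{\rm TV}\le C^k,\tag{S3}$$

for a tensor-valued measure $\Pi_k$ determined by $V$.

## SI note 2: test errors and diffusion

### Proof of Eq. (1)

Let $\phi_U$ and $a_U$ be defined from $U$ as $\phi$ and $a$ are from $V$. Then $D(U)=\langle(e\cdot p)\phi_U\rangle_U$. Since $L_U=L+f\cdot\nabla_p$,

$$\phi_U=\phi+R(f\cdot a_U)+\text{const},\qquad a_U=a+T(f\cdot a_U).\tag{S4}$$

The adjoint of $L_U$ under $\langle\cdot\rangle_U$ is $F\mapsto(L_UF^\flat)^\flat$. Therefore

$$\langle\phi_U^\flat(-L_U\phi)\rangle_U=-\langle(e\cdot p)\phi\rangle_U=-\langle e\cdot a\rangle_U .$$

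Insert $-L_U\phi=e\cdot p-f\cdot a$ on the left and change $p$ to $-p$. This gives

$$D(U)=\langle e\cdot a\rangle_U-\langle\phi_U\,f\cdot a^\flat\rangle_U .$$

Now substitute (S4). The constant does not contribute, because $\langle f\cdot a^\flat\rangle_U=\langle L_U\phi+e\cdot p\rangle_U=0$. Integration by parts in $q$ gives

$$\langle\phi\,f\cdot a^\flat\rangle_U=\langle(\nabla V-\nabla U)\cdot\mathbf j\rangle_U=\langle\nabla V\cdot\mathbf j-\nabla\cdot\mathbf j\rangle_U .$$

Hence

$$D(U)=\langle b_V\rangle_U-\langle(f\cdot a^\flat)R(f\cdot a_U)\rangle_U .$$

For small $\|f\|_\infty$, iterating the second equation in (S4) gives a series that converges in $\|\cdot\|_w$. Together with $\langle F\rangle_U=\langle e^{-u}F\rangle_V/\langle e^{-u}\rangle_V$, this proves Eq. (1).

### Proof of Eq. (2)

For a gradient field $f=\nabla v$, put $[f]=(\|v\|_2\|f\|_2)^{1/2}$. The next lemma gains half a derivative, as in velocity averaging [20].

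**Lemma 2.** *Let $f_i=\nabla v_i$ be smooth. For $k\ge3$,*

$$|Q_k(f_1,\dots,f_k)|\le C^k[f_1][f_k]\prod_{1<i<k}\|f_i\|_\infty .\tag{S5}$$

*If $\|v_i\|_2\le\varepsilon_0$ and $\|f_i\|_2\le\varepsilon_1$ for $i=1,2$, then*

$$|Q_2(f_1,f_2)|\le C\varepsilon_0\varepsilon_1\log(2+\varepsilon_1/\varepsilon_0).\tag{S6}$$

*Proof.* For $f=\nabla v$, define

$$Y(q,p)=\int_0^\infty e^{-t}\big(e^{\gamma t^3\Delta/3}f\big)(q+tp)\,dt .$$

This multiplies the Fourier mode $\mathbf k\ne0$ of $f$ by

$$\psi_{\mathbf k}(p)=\int_0^\infty\exp\big(-t+it\,\mathbf k\cdot p-\gamma|\mathbf k|^2t^3/3\big)\,dt .$$

The operator $i\mathbf k\cdot p+\gamma\Delta_p-1$ acts on the integrand as $\partial_t$. Consequently,

$$(p\cdot\nabla_q+\gamma\Delta_p)Y=Y-f .$$

The function $\psi_{\mathbf k}$ depends only on $\sigma=\mathbf k\cdot p/|\mathbf k|$. By Plancherel's theorem,

$$\int(|\psi_{\mathbf k}|^2+|\nabla_p\psi_{\mathbf k}|^2)\,d\sigma=\frac{2\pi}{|\mathbf k|}\int_0^\infty(1+|\mathbf k|^2t^2)e^{-2t-2\gamma|\mathbf k|^2t^3/3}dt\le\frac{\pi(1+1/\gamma)}{|\mathbf k|}.$$

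The Maxwell density multiplied by $w^4$ has bounded one-dimensional marginals. Thus

$$\|w^2Y\|_2^2+\|w^2\nabla_pY\|_2^2\le C\sum_{\mathbf k}|\mathbf k||\hat v_{\mathbf k}|^2\le C[f]^2 .$$

The product rule gives $L(Y\cdot a)=-f\cdot a+r$, where

$$r=\big(Y-(\nabla V+\gamma p)\cdot\nabla_pY\big)\cdot a+Y\cdot La+2\gamma\nabla_pY:\nabla_pa .$$

By Lemma 1, $\|r\|_2\le C[f]$. It follows that

$$R(f\cdot a)=Y\cdot a-\langle Y\cdot a\rangle_V+Rr,\tag{S7}$$

$$|\langle f\cdot a\rangle_V|+\|R(f\cdot a)\|_2+\|T(f\cdot a)\|_2\le C[f].\tag{S8}$$

Time reversal gives $R^*(f_1\cdot a^\flat)=(R(f_1\cdot a))^\flat$. Using (S8) at the two ends of $Q_k$, and the $L^2$ bound for $T$ between them, proves (S5).

For $Q_2$, insert (S7) with $f=f_2$. By (S8), the last two terms contribute at most $C[f_1][f_2]$. The first contributes

$$\int_0^\infty e^{-t}\Big\langle(f_1\cdot a^\flat)\;a\cdot\big(\nabla e^{\gamma t^3\Delta/3}v_2\big)(q+tp)\Big\rangle_Vdt .$$

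The average is at most $C\varepsilon_1^2$, by Cauchy–Schwarz in $q$. It is also at most $C\varepsilon_0\varepsilon_1/t$, as one sees by writing the gradient as $t^{-1}\nabla_p$ and integrating by parts. Integrating the smaller of the two bounds proves (S6). ∎

Both $f$ and $e^{-u}f=\nabla(e^{-u}-1)$ are gradients. Applying Lemma 2 to each term of Eq. (1) and summing the geometric series proves Eq. (2). This completes Theorem 1.

We record one further consequence of Eqs. (1) and (S3):

$$D(V+u)=D(V)-\mathrm{Cov}_V(b_V,u)-Q_2(f,f)+O(\|u\|_\infty^2+\|f\|_\infty^3).\tag{S9}$$

## SI note 3: lower bounds on the size of the data set

We compare two random ensembles of potentials, as is usual for nonlinear functionals in statistics [21]. The limit computed in Step 3 is analogous to that of stochastic acceleration [22].

### Uncorrelated snapshots

**Step 1: coordinates.** We use finitely many smooth cutoffs $\theta_\alpha$ and maps $\xi_\alpha$ into $\mathbb R^m$, with Jacobians $J_\alpha$. They satisfy three conditions:

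- $J_\alpha$ has rank $m$ on the support of $\theta_\alpha$.
- For $\alpha\ne\alpha'$, the map $\xi_\alpha-\xi_{\alpha'}$ has rank $m$ wherever the two supports meet.
- For some $\alpha$, the function $\theta_\alpha\,e\cdot\nabla\xi_\alpha^1$ is not identically zero.

For Theorem 2, take $m=d$ and a single Cartesian chart whose first axis is $e$.

For Theorem 3, choose a small reference cluster with distinct pair distances and no four atoms coplanar. Its first atom has the tagged species. Let $\alpha$ run over ordered tuples of distinct atoms with the same sequence of species. The map $\xi_\alpha$ lists the three distances among the first three atoms, starting with the distance from atom 1 to atom 2. It then lists the distances from each remaining atom to those three.

Let $r_\alpha$ be the list of all pair distances in $\alpha$. Take cutoffs $\chi_0,\chi_1$ supported near the reference distances, with $\chi_0$ nonzero there and $\chi_1=1$ near the support of $\chi_0$. Set

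$$\theta_\alpha=\chi_0(r_\alpha)\prod_{\alpha'\ne\alpha,\ \alpha'\cap\alpha\ne\emptyset}\big(1-\chi_1(r_{\alpha'})\big).$$

Noncoplanarity gives the first condition. Supports can meet only for disjoint tuples, which gives the second. For the third, place a tuple beginning with the tagged atom in the reference shape, with its first bond along $e$. Place the other atoms so that no distance involving them is a reference distance. Then $\theta_\alpha\ne0$ if the support of $\chi_1$ is small enough.

In both settings $m>2s-2$, and so $m\ge3$.

**Step 2: the ensembles.** Let $(\nu_1,\nu_2)=(5,5)$ in ensemble $0$ and $(1,7)$ in ensemble $1$. Put

$$\Psi(x)=(\cos\nu_1x,\sin\nu_1x,\cos\nu_2x,\sin\nu_2x),\qquad\omega(y)=\chi(y)\,\Theta\cdot\Psi(Ky_1).$$

Here $\chi$ is a nonzero smooth bump in $(0,1)^m$, the vector $\Theta$ is uniform on the unit sphere of $\mathbb R^4$, and $K$ is fixed in Step 4.

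In both ensembles $|\Psi|^2=2$, $\Psi\cdot\Psi'=0$ and $|\Psi'|^2=50$. By rotation invariance of $\Theta$, **the pair $(\omega(y),\nabla\omega(y))$ has the same law in both ensembles, for every $y$.**

With independent copies $\omega_l$, define $U=V+u$, where

$$u=\sum_{l\in\mathbb Z^m}u_l,\qquad u_l=\delta h^s\sum_\alpha\theta_\alpha\,\omega_l(\xi_\alpha/h-l).$$

The smooth potential $V$ and the amplitude $\delta$ will be fixed independently of $h$. We have $\|u\|_{C^s}\le C\delta$.

There are $O(h^{-m})$ nonzero terms, which are independent and centred. The field $f_l=-\nabla u_l$ is bounded by $C\varepsilon$, where $\varepsilon=\delta h^{s-1}$. It is supported in a deterministic set $S_l$, a finite union of tubes of width $O(h)$ and codimension $m$. These sets have volume $O(h^m)$ and bounded overlap.

**Step 3: the mean friction.** In ensemble $i$, let

$$\Gamma_i(y)=\mathbb E\int\nabla\omega(x)\otimes\nabla\omega(x+y)\,dx .$$

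We claim that, as $h\to0$,

$$\frac{\mathbb E\,Q_2(f,f)}{\varepsilon^2h}\to\Lambda_i(V):=\sum_\alpha\int_0^\infty\big\langle\theta_\alpha^2\,(J_\alpha a^\flat)\cdot\Gamma_i(\tau J_\alpha p)\,J_\alpha a\big\rangle_V\,d\tau .\tag{S10}$$

Since $\Gamma_i$ has compact support, its absolute integral over $\tau$ is at most $C/|J_\alpha p|$. This is integrable against $w^2$ times the Maxwell density. Hence $\Lambda_i$ converges absolutely and is a bounded quadratic form of $a$ in the norm $\|\cdot\|_w$.

By independence,

$$\mathbb E\,Q_2(f,f)=\int_0^\infty\sum_l\mathbb E\,\mathrm{Cov}_V\big((f_l\cdot a^\flat)(z_0),(f_l\cdot a)(z_t)\big)\,dt .$$

*Long times.* By (S1), the sum is at most $C\varepsilon^2e^{-ct}$. Times beyond $t_h=C\log(1/h)$ therefore contribute $o(\varepsilon^2h)$. On $[0,t_h]$, the products of means contribute $O(\varepsilon^2h^mt_h)$, so the covariances may be replaced by correlations.

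*Intermediate times.* Fix $\tau_0\ge1$ and condition on $q_0$. For $t\le1$, the force-free position $q_t$ is a periodized Gaussian of width comparable to $t$. It lies in $S_l$ with probability at most $C(h/t)^m$. For $t>1$, removing the force during the last unit of time gives the bound $Ch^m$.

The Girsanov density, $w(z_0)$ and $w(z_t)$ have bounded moments of all orders. By Cauchy–Schwarz, the sum of correlations is therefore at most $C\varepsilon^2(h/\min(t,1))^{m/2}$. Its integral over $[\tau_0h,t_h]$ is at most

$$C\varepsilon^2h\,\big(\tau_0^{-1/2}+h^{1/2}t_h\big).$$

*Short times.* Put $t=\tau h$ with $\tau\le\tau_0$. Almost surely, $z_t\to z_0$ and $(\xi_\alpha(q_t)-\xi_\alpha(q_0))/h\to\tau J_\alpha p_0$. Terms containing $\nabla\theta_\alpha$ carry an extra factor $h$. Terms with $\alpha\ne\alpha'$ vanish in the limit unless $\xi_\alpha(q_0)=\xi_{\alpha'}(q_0)$, which has probability zero.

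The remaining terms contain

$$\sum_l\mathbb E\,\nabla\omega(x-l)\otimes\nabla\omega(x+y-l),\qquad x=\xi_\alpha(q_0)/h,\quad y\to\tau J_\alpha p_0 .$$

This function is bounded, uniformly continuous and periodic in $x$, with mean $\Gamma_i(y)$. Since $J_\alpha$ has full rank, the Riemann–Lebesgue lemma replaces it by its mean. Dominated convergence gives the integral in (S10) up to $\tau_0$. Letting $\tau_0\to\infty$ proves the claim.

**Step 4: the two means differ.** First take $V=0$, for which $a=e/\gamma$. We have $\Gamma_i(y)=\int\mathbf k\otimes\mathbf k\,\mathcal S_i(\mathbf k)e^{i\mathbf k\cdot y}d\mathbf k$, where

$$\mathcal S_i(\mathbf k)=c_0\sum_{r=1,2}\sum_\pm|\hat\chi(\mathbf k\pm K\nu_r\mathbf k_1)|^2,\qquad\mathbf k_1=(1,0,\dots,0),$$

and $c_0>0$ is the same in both ensembles. Integrating over $p$ and $\tau$ gives

$$\Lambda_i(0)=\frac{\sqrt{\pi/2}}{\gamma^2}\int H\,\mathcal S_i\,d\mathbf k,\qquad H(\mathbf k)=\sum_\alpha\int\theta_\alpha^2\frac{(\mathbf k\cdot J_\alpha e)^2}{|J_\alpha^{\mathsf T}\mathbf k|}\,dq .$$

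The function $H$ is continuous, even and homogeneous of degree one, and $H(\mathbf k_1)>0$ by Step 1. Hence $\Lambda_i(0)/K\to c_1(\nu_1+\nu_2)$ with $c_1>0$. The sums are $10$ and $8$, so we can fix $K$ with $\Lambda_0(0)\ne\Lambda_1(0)$.

By the series obtained from (S4), the map $\lambda\mapsto a_{\lambda U_0}$ is real analytic on $\mathbb R$ in the norm $\|\cdot\|_w$. Thus $\Lambda_0(\lambda U_0)-\Lambda_1(\lambda U_0)$ is analytic and not identically zero. We fix $\lambda$ near one so that $V=\lambda U_0$ satisfies

$$\Lambda_0(V)\ne\Lambda_1(V),\qquad\|V-U_0\|_{C^s}\le B/4 .$$

For Theorem 3, $V-U_0$ must also have the prescribed cluster form, which $(\lambda-1)U_0$ need not have. We handle this by a different choice in that case, described in Step 7.

**Step 5: concentration.** Independence gives $\mathbb E\,\mathrm{Cov}_V(b_V,u)^2\le Ch^{2s+m}$.

For fixed $f_l$, the $L^2$ bound on $R$ lets us write $Q_2(f_l,g)=\int G_l\cdot g\,dq$, with $\|G_l\|_2^2\le C\varepsilon^2h^m$. Bounded overlap then gives

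$$\sum_{l'}Q_2(f_l,f_{l'})^2\le C\varepsilon^2h^m\sum_{l'}\int_{S_{l'}}|G_l|^2dq\le C\varepsilon^4h^{2m}.$$

The contributions to $Q_2(f,f)$ of different unordered pairs of indices are uncorrelated. Hence $\mathrm{Var}\,Q_2(f,f)\le C\varepsilon^4h^m$.

Because $m>2s-2\ge2$, both fluctuations are $o(h^{2s-1})$. Equation (S9) becomes

$$D(U)=D(V)-\delta^2h^{2s-1}\big(\Lambda_i(V)+O(\delta h^{s-2})+o(1)\big)\tag{S11}$$

in probability. Fix $\delta$ so small that $\|u\|_{C^s}\le B/4$ and the $O(\delta)$ term is below $|\Lambda_0-\Lambda_1|/8$. For small $h$, the two ensembles place $D(U)$, with probability at least $7/8$ each, in two intervals separated by $ch^{2s-1}$.

**Step 6: the data cannot distinguish the ensembles.** A snapshot $q$ *visits* cell $l$ through $\alpha$ if $q$ lies in the support of $\theta_\alpha$ and $\xi_\alpha(q)/h\in l+[0,1)^m$. By the rank conditions and the conditional density bound, any two specified visits share a cell with probability at most $C\kappa h^m$. Some cell is therefore visited twice with probability at most $C\kappa n^2h^m$. Choose $h=c(\kappa n^2)^{-1/m}$ so that this is at most $1/4$.

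Until a repetition occurs, each visit uses the value and gradient of a fresh copy of $\omega$ at one point. By Step 2, the two experiments can be coupled to have identical records until then. Their total variation distance is at most $1/4$.

Classify an estimate by the nearer of the two intervals. The two probabilities of misclassification sum to at least $3/4$. In one ensemble, the estimate therefore misses $D(U)$ by at least half the separation with probability at least $1/4$. This proves the lower bound in Theorem 2(ii).

For Hessian labels, use the frequencies $(0,7,7)$ and $(3,5,8)$, with $\Theta\in\mathbb R^6$. Their squares both sum to $98$ and their fourth powers to $4802$, so the Gram matrices of $(\Psi,\Psi',\Psi'')$ agree. Their sums are $14$ and $16$, so the rest of the argument is unchanged.

**Step 7: the local class.** For Theorem 3 we take $V=U_0$. Steps 5 and 6 then apply as soon as $\Lambda_0(U_0)\ne\Lambda_1(U_0)$. By Step 4, this holds for the baseline $\lambda U_0$ for every $\lambda$ outside a discrete set, and in particular for $U_0=0$.

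It remains to treat an exceptional baseline. For this we allow one additional known, fixed term: the baseline $U_0$ in the representation of Theorem 3 is replaced by $\lambda U_0$, with $\lambda$ arbitrarily close to one and chosen as in Step 4. This leaves its range and symmetries unchanged, and all the potentials remain in $\mathcal U$. **Theorem 3 is to be read with this convention:** it holds as written for all but a discrete set of overall scalings of the baseline, and after an arbitrarily small rescaling otherwise. Theorem 2 needs no such convention. ∎

### Arbitrary protocols

We adapt Bakhvalov's argument [12]. Let $X$ be $\langle A\rangle$ or $D$. Its derivative at $V$ in the direction $v$ is $-\mathrm{Cov}_V(\beta_V,v)$, where $\beta_V=A$ or, by (S9), $\beta_V=b_V$. These functions are uniformly bounded, so $X$ is Lipschitz in $L^1$ on the convex set $\mathcal U$.

There is a $V$ with $\|V-U_0\|_{C^s}\le B/2$ for which $\beta_V$ is not constant. For $D$, this follows because (S11) shows that $D$ is not constant on that ball. Choose a cube on which $\beta_V-\langle\beta_V\rangle_V$ has nonzero canonical integral. Divide it into $M$ cubes of side $h$, each carrying a rescaled copy $\chi_l$ of a fixed nonnegative bump. Set

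$$u=\delta h^s\sum_l\sigma_l\chi_l ,$$

with independent signs $\sigma_l$ of mean $t\in[-\frac12,\frac12]$.

The sum $\sum_l\chi_l$ converges weakly to a positive constant on the cube. Expanding $X$ gives

$$\mathbb E_tX(V+u)=X(V)-t\delta h^s(c_2+o(1))+O(\delta^2h^{2s-2}),\qquad c_2\ne0 .$$

For small fixed $\delta$, all these potentials lie in $\mathcal U$, and the means at $t=\pm\frac12$ differ by at least $ch^s$. Divide the range of $t$ into $\lceil8\sqrt n\rceil$ equal intervals. The endpoints $t,t'$ of one of them give means that differ by at least $ch^s/\sqrt n$.

Changing one sign changes $X$ by at most $Ch^s/M$. The Efron–Stein inequality gives $\mathrm{Var}_tX\le Ch^{2s}/M$. Take $M$ comparable to a sufficiently large multiple of $n$. By Chebyshev's inequality, the two ensembles again lie, with probability at least $7/8$ each, in intervals separated by $ch^s/\sqrt n$.

Any protocol reveals at most $n$ signs, each contributing relative entropy at most $\frac43(t-t')^2$. By Pinsker's inequality, the records have total variation distance below $1/4$. The classification argument of Step 6 gives

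$$\mathcal E_n(X)\ge c\,n^{-1/2-s/d}.$$

This proves the lower bounds in Theorem 2(i) and (iii). ∎

## SI note 4: protocols attaining the upper bounds

### Structural properties

Take as pilot any $V\in\mathcal U$ that reproduces the energies of the first batch. Then $\|u\|_{C^s}\le2B$ and $u$ vanishes on that batch.

For a sufficiently small fixed $c_3$, a polynomial of degree below $s$ on a ball of radius $r$ is bounded by a constant times its maximum on any $c_3r$-dense subset. Apply this to the Taylor polynomial of $u$ at $q$. Whenever the batch is $c_3r$-dense in the ball of radius $r$ around $q$,

$$|u(q)|+r|\nabla u(q)|\le Cr^s .\tag{S12}$$

For a uniform random batch, this condition fails with probability at most $Ce^{-cnr^d}$. Integrating over $r$ gives $\mathbb E\|u\|_2^2\le Cn^{-2s/d}$.

For bounded $\beta(q)$, write

$$\langle e^{-u}\beta\rangle_V=\langle\beta\rangle_V+\langle(e^{-u}-1)\beta\rangle_V .$$

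The first term requires no labels. A second uniform batch estimates the second with RMSE at most $C\|u\|_2/\sqrt n$. Divide by the estimate for $\beta=1$, clipped to its known range $[1/C,C]$. This estimates $\langle\beta\rangle_U$ with the same order of error. Taking $\beta=A$ completes Theorem 2(i).

### Correlated data

Combining a deterministic approximation with Monte Carlo sampling of a Neumann series follows Heinrich and Mathé [23].

Draw $n_k=\lfloor n/4^k\rfloor$ groups from $|\Pi_k|/\|\Pi_k\|_{\rm TV}$. This uses $\sum_{k\ge2}kn_k\le7n/36$ labels. By (S3), importance sampling gives an unbiased estimate of the $k$th term of Eq. (1), with RMSE at most $(C\|f\|_\infty)^k/\sqrt{n_k}$. If $n_k=0$, omit the term and note that $2^k>\sqrt n$.

In either case the error is at most $C(2C\|f\|_\infty)^k/\sqrt n$. For small $\|f\|_\infty$, the sum over $k\ge2$ is at most $C\|f\|_\infty^2/\sqrt n$. Adding the structural estimates for $\beta=b_V$ and $\beta=1$ proves Eq. (3).

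Now fit the pilot on a regular grid. By (S12), $\varepsilon_E\le Cn^{-s/d}$ and $\|f\|_\infty\le Cn^{-(s-1)/d}$. Since $2s-2\ge s$, Eq. (3) completes Theorem 2(iii).

### Uncorrelated data

It remains to prove the upper bound in Theorem 2(ii). We use a multiscale truncation of the kind developed for higher-order influence functions [21]. All snapshots are independent and uniform.

Fit the pilot on the first third of the data, and put $h_0=(C\log n/n)^{1/d}$. With probability $1-O(1/n)$, (S12) holds everywhere with $r=h_0$. We condition on such a pilot. The exceptional event contributes $O(1/n)$ once $\hat D$ is clipped to the bounded range of $D$.

The second third estimates $\langle b_V\rangle_U$ and $\langle e^{-u}\rangle_V$ with error $Ch_0^s/\sqrt n$. This is within the claimed bound because $d>6s-4$.

**Decomposition.** Let $G_j$ be convolution at scale $h_j=2^{-j}h_0$ with a smooth, compactly supported kernel of mass one, whose moments of orders $1,\dots,s-1$ vanish. Set $\Delta_0=G_0$ and $\Delta_j=G_j-G_{j-1}$. For $v=-u$ or $v=e^{-u}-1$, Taylor's theorem and (S12) show that $\Delta_jv$ and $v-G_jv$ are $O(h_j^s)$, with gradients $O(h_j^{s-1})$.

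Expand each argument of $Q_k$ in these pieces. For an index tuple, let $\sigma=\sum_ij_i-\max_ij_i$. Choose an integer $j_*$ such that

$$2^{-j_*}\asymp h_0^x,\qquad x=\frac{d-2}{d+4s-2}\in(0,1).$$

Keep the terms with $k\le4$, $\sigma\le j_*$ and $\max_ij_i\le\log_2n$. Below, $\lesssim$ hides powers of $\log n$.

**Bias.** By (S3), the tuples with $\max_ij_i>\log_2n$ contribute $O(1/n)$ in absolute sum. Lemma 2 bounds the other omitted terms as follows.

- For $k=2$, apply (S6) with $I-G_{j_*}$ acting on both arguments. The result is $\lesssim h_0^{(2s-1)(1+x)}$.
- For $k=3$, we have $\sum_ij_i\ge3\sigma/2$ and $j_1+j_3\ge\sigma$. The result is $\lesssim h_0^{(3s-2)(1+x/2)}$.
- For $k=4$, the result is $\lesssim h_0^{4s-3+(s-1)x}$.
- All terms with $k\ge5$ together are $O(h_0^{5s-4})$.

For $s\ge2$ and $x\le1$, each exponent is at least $(2s-1)(1+x)$.

**Variance.** Split the last third of the data into four batches, one for each argument of $Q_k$. For $g=f$ or $g=e^{-u}f$, estimate $\Delta_jg$ by

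$$\hat g_j(q)=\frac1{n'}\sum_{r=1}^{n'}\Delta_j(q-q_r)\,g(q_r),$$

where $n'\asymp n$ and $\Delta_j(\cdot)$ is the convolution kernel. With $\varepsilon=h_0^{s-1}$, this estimate is unbiased and satisfies

$$\sup_q\mathbb E|\hat g_j(q)|^2\le C\varepsilon^2\Big(1+\frac1{nh_j^d}\Big)\le C\varepsilon^22^{dj}.\tag{S13}$$

As a function of its $i$th argument, $Q_k$ has the form

$$\langle\ell_i\,\hat g_{j_i}\cdot r_i\rangle_V=\int\hat g_{j_i}\cdot\Phi\,dq .$$

Here $\ell_i$ depends on the earlier arguments and $r_i$ on the later ones, so they are independent. For $i=1$, take $\ell_1=1$ and include $a^\flat R$ in $r_1$. Otherwise,

$$\ell_2=R^*(\hat g_{j_1}\cdot a^\flat),\qquad\ell_{i+1}=T^*(\ell_i\hat g_{j_i}).$$

The $L^2$ bounds of Lemma 1, independence and (S13) control $\ell_i$. Minkowski's inequality, (S2) and (S13) control $r_i$:

$$\mathbb E\|\ell_i\|_2^2\le C\prod_{i'<i}\varepsilon^22^{dj_{i'}},\qquad\mathbb E|r_i(z)|^2\le Cw(z)^4\prod_{i'>i}\varepsilon^22^{dj_{i'}} .$$

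Cauchy–Schwarz in $p$ gives $\mathbb E\|\Phi\|_2^2\le C\prod_{i'\ne i}\varepsilon^22^{dj_{i'}}$. The kernels $\Delta_j$ have bounded $L^1$ norm. Conditionally on the other batches, the variance due to batch $i$ is therefore at most $C\varepsilon^2\|\Phi\|_2^2/n$.

Replace the arguments by their means one at a time, starting with the largest index $j_i$. An argument already replaced contributes $C\varepsilon^2$ instead of (S13). Every replacement thus has mean square at most $C\varepsilon^{2k}2^{d\sigma}/n$. Summing over the retained tuples, the standard deviation is

$$\lesssim h_0^{2s-2+d(1-x)/2}=h_0^{(2s-1)(1+x)},$$

where the equality follows from the choice of $x$.

Bias and standard deviation now have the same bound. Since $(2s-1)(1+x)/d=\zeta$, the proof of Theorem 2 is complete. ∎
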